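\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{Equitable Voting Rules Near the Square-Root Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A winning coalition of an equitable voting rule for $n$ voters has at least $\sqrt n$ members. We show that, for every $n$, this bound can be met up to a relative error of $O(\exp(-0.37\sqrt{\log n}))$. This is smaller than the square of the best previous error, due to Li, Li and Luo. If $p^5$ divides $n$ for a prime $p\le n^{1/11}$, we obtain a relative error of $O(p^{-1/2})$. For any fixed $\alpha>0$, the error is therefore polynomially small for some $n$ in every interval $[x,x+x^\alpha]$. We also construct, for every $n$, an equitable rule under which the winning side of almost every election contains a winning coalition of order $\sqrt n$.
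\end{abstract}

\section{Introduction}

How few people can dictate a collective decision when all voters have the same role? If equal roles means anonymity, the theorem of \citet{may} leads to majority rule, and the answer is more than half of the electorate. \citet{bhjty} ask only that any voter can be carried to any other by a symmetry of the rule, and call such rules \emph{equitable}. Write $w(n)$ for the least size of a winning coalition in a neutral, positively responsive, equitable rule for $n$ voters. Their main result is
\[
 \sqrt n\le w(n)\le 2\lceil\sqrt n\,\rceil-1 .
\]

The upper bound is closely tied to a question in additive number theory. Seat the voters around a table, and suppose that a set $A$ of seats realizes every possible distance. Then any two rotations of $A$ share a voter, so all the rotations can be declared winning. In this way the rulers of \citet{golay} give $w(n)\le1.1527\sqrt n$ for large $n$; see \citet{bg} and \citet{ekn}. The latter asked whether the constant can be lowered to $1$. \citet{lll} recently proved that it can, with the estimate
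\begin{equation}\label{eq:lll}
 w(n)\le\sqrt n\,\Bigl(1+O_c\bigl(e^{-c\sqrt{\log n}}\bigr)\Bigr)
 \quad\text{for all }c<\tfrac12\sqrt{\tfrac{19}{99}\log2}=0.1823\ldots
\end{equation}
What remains is to understand the excess $w(n)-\sqrt n$.

Our main result extends \eqref{eq:lll} to all $c<\sqrt{(\log3)/8}=0.3705\ldots$, for every population size. We start from the central idea of Li, Li and Luo: in a subtraction of numbers whose digits lie in a perfect difference set, a change in a low digit rarely affects the final borrow.\footnote{They attribute their use of borrows to work on additive bases by Davis and by \citet{js}.} We add three ingredients. We determine asymptotically how often a digit passes on a change. We use a fractional base, which makes the final borrow insensitive to certain very large changes. And we join two such digit systems by rounding, so that nearly all the digits of $n$ contribute to reducing the error.

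For many population sizes we can do much better. When $n$ is divisible by the fifth power of a large prime, an algebraic identity replaces the long strings of digits, and the excess drops to $O(n^{1/2-\delta})$ for some $\delta>0$. The earlier bounds of this strength that we know of concern orders of finite geometries and their products, which are about as rare as perfect squares \citep[\S4]{ekn}. Ours applies to a set of sizes whose gaps are an arbitrarily small power of $n$. We do not prove such a bound for all $n$.

In the last part of the paper we strengthen the upper bound of \citet{bhjty} in another direction. A rule may have small winning coalitions that are almost never unanimous. We show that, at the price of a constant factor in their size, one of them can be unanimous in almost every election.

\section{The Model}

\subsection{Equitable Voting Rules}

We use the definitions of \citet{bhjty}. There is a set $V$ of $n$ voters. A \emph{profile} is a map $\phi\colon V\to\{-1,0,1\}$, where $0$ means abstention, and a \emph{voting rule} $f$ assigns an outcome in $\{-1,0,1\}$ to each profile. The rule is \emph{neutral} if $f(-\phi)=-f(\phi)$. It is \emph{positively responsive} if $f(\phi)\ge0$, $\phi'\ge\phi$ and $\phi'\ne\phi$ together imply $f(\phi')=1$. It is \emph{equitable} if the permutations of $V$ that preserve $f$ act transitively, and \emph{cyclic} if they include an $n$-cycle.

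\subsection{Winning Coalitions}

A set of voters is a \emph{winning coalition} if, for each $x\in\{-1,1\}$, the outcome is $x$ whenever all its members vote $x$. All our rules come from the following device, which is Lemma~1 of \citet{bhjty} with the symmetry made explicit.

\begin{lemma}\label{lem:rule}
Let $\mathcal W$ be a family of subsets of $V$, any two of which intersect. There is a neutral, positively responsive rule in which all members of $\mathcal W$ are winning, and which is preserved by every permutation that preserves $\mathcal W$.
\end{lemma}

A subset $A$ of an abelian group $G$ is a \emph{difference basis} if $A-A=G$. Its translates then intersect pairwise. Taking $V=G$ in Lemma~\ref{lem:rule} gives $w(|G|)\le|A|$, and the rule is cyclic when $G=\Z_n$.

Throughout, logarithms are natural, and intervals in $\Z$ consist of their integer points. Proofs are in Appendix~\ref{sec:proofs}.

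\section{The Smallest Winning Coalitions}

\subsection{Arbitrary Population Sizes}

\begin{theorem}\label{thm:main}
Let $0<c<\sqrt{(\log3)/8}$. For every $n$ there is a neutral, positively responsive, cyclic voting rule with a winning coalition of size at most
\[
 \sqrt n\,\Bigl(1+O_c\bigl(e^{-c\sqrt{\log n}}\bigr)\Bigr).
\]
\end{theorem}

Finite geometry provides excellent difference bases for a sparse set of moduli. To reach the other moduli, we need bases that survive a small displacement of their elements.

\begin{definition}
Let $H,E$ be positive integers. A finite set $B\subset\Z$ is \emph{$(H,E,\eps)$-stable} if $B-B$ contains a complete residue system $F$ modulo $H$ such that $F\subseteq[-2H,2H]$ and at most $\eps H$ elements $x\in F$ have $x+E\notin F$.
\end{definition}

Thus $F$ is mostly made of long progressions with step $E$. Our stable sets are built from \emph{Singer sets}. For a prime $q$ and $m=q^2+q+1$, this is a set $D\subset[0,m)$ of size $q+1$ that represents each nonzero residue modulo $m$ exactly once as a difference (see Appendix~\ref{sec:primer}).

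\begin{proposition}\label{prop:stable}
For every $\gamma>1/3$ there is a $\delta>0$ with the following property. Let $D$ be a Singer set modulo $m$, let $g$ be coprime to $m$ with $1\le g\le\delta m$, and let $r\ge1$. Then
\[
 B=\Bigl\{\sum_{s=0}^{r-1}d_s\,m^sg^{\,r-1-s}:d_s\in D\Bigr\}
\]
is $(m^r,g^{r-1},\gamma^r)$-stable.
\end{proposition}

\citet{lll} prove the case $g=1$, $\gamma=1/2$, for a suitable translate of $D$. By taking $g$ nearly as large as $m$, we obtain a step $E=H^{1-o(1)}$. The next proposition turns this large step into a long range of population sizes.

\begin{proposition}\label{prop:stretch}
Let $B_1$ be $(H_1,1,\eps)$-stable and let $B_2$ be $(H_2,E,\eps)$-stable, with $E\le H_2$. If $H_1H_2\le n\le H_1(H_2+E)$, then $\Z_n$ has a difference basis of size at most
\[
 |B_1||B_2|+O\bigl(\sqrt{\eps n}+\eps H_1+\eps H_2\bigr).
\]
\end{proposition}

To see the idea, divide the table into $H_1$ equal arcs, and put a copy of $B_2$ near the start of each arc indexed by $B_1$. The arcs are slightly longer than $H_2$, and we make up for this by moving the copies through multiples of $E$. The stability of $B_2$ absorbs the rounding errors. The stability of $B_1$ ensures that neighboring arcs are usually reached with the same number of turns around the table. The few distances that are missed are supplied by additional voters.

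The exponents in \eqref{eq:lll} and in Theorem~\ref{thm:main} both have the form $\frac12\sqrt{\vartheta\log(1/\gamma)}$, where $n^{\vartheta}$ is the modulus of a stable set. The two propositions replace $(\vartheta,\gamma)=(19/99,1/2)$ by $(1/2,1/3)$.

\subsection{Population Sizes with a Fifth-Power Factor}

When $n$ is prime, every equitable rule is cyclic. For other $n$ we may use other groups, and this can help considerably.

\begin{theorem}\label{thm:power}
If $p$ is prime, $p^5$ divides $n$, and $p^{11}\le n$, then
\[
 w(n)\le\sqrt n\,\bigl(1+O(p^{-1/2})\bigr),
\]
with an absolute implied constant.
\end{theorem}

Here a voter is a seat at a table together with a label in $\F_p^5$. The coalition is split into $p$ parts according to seat. We choose the labels so that the \emph{difference} of two labels reveals the \emph{sum} of the indices of the two parts. The seats then supply the difference of the indices. Since the number of seats is subject to no arithmetic condition, the theorem applies along entire progressions.

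\begin{corollary}\label{cor:dense}
Let $0<\alpha\le5/11$. For all large $x$, some integer $n$ between $x$ and $x+x^\alpha$ satisfies $w(n)\le\sqrt n+O(n^{1/2-\alpha/10})$.
\end{corollary}

\section{Small Coalitions in Typical Elections}

The rules above single out only $n$ small coalitions. If voters toss fair coins, it is very unlikely that one of these is unanimous, and the election is settled by majority. This feature can be avoided.

\begin{theorem}\label{thm:typical}
For every $n\ge2$ there is a neutral, positively responsive, cyclic voting rule with the following property. For all but a fraction $O(1/\log n)$ of the profiles in $\{-1,1\}^V$, the supporters of the chosen alternative include a winning coalition of size $O(\sqrt n)$.
\end{theorem}

The order $\sqrt n$ is optimal, since $w(n)\ge\sqrt n$. The rule is a variant of the longest-run rule, which appears in \citet{ekn} and \citet{bhjty}. Call $t\approx\frac12\log_2n$ consecutive voters a \emph{block}. Each side looks for the longest stretch of the table in which its opponents hold no entire block, and the side with the longer stretch wins.\footnote{Blocks of logarithmic length play the same part as in the tribes function of Ben-Or and Linial. Balanced monotone functions with short certificates on random inputs, without the requirement of neutrality, are studied by \citet{bsw}.}

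\section{Conclusions}

The statement that one would most like to have is $w(n)=\sqrt n+O(n^{1/2-\delta})$ for a fixed $\delta>0$ and all $n$. We have neither proved nor disproved it. The obstacle in Theorem~\ref{thm:main} is that each digit improves stability only by a constant factor, while each digit must be large to keep the coalition small. Theorem~\ref{thm:power} avoids this tradeoff, but uses symmetries that are unavailable for a prime number of voters. Prime population sizes are therefore the natural test case.

\appendix

\section{A Primer on Difference Sets}\label{sec:primer}

We collect the published results used in the proofs of Theorems~\ref{thm:main} and~\ref{thm:power}.

\emph{Singer sets} \citep{singer}. Let $q$ be prime, $m=q^2+q+1$, and $K=\F_{q^3}$. Fix a generator $\theta$ of $K^*$, so that $\theta^m$ generates $\F_q^*$, and a two-dimensional $\F_q$-subspace $\Pi\subset K$. The Singer set $D=\{0\le d<m:\theta^d\in\Pi\}$ has $q+1$ elements, and each nonzero residue modulo $m$ is a difference of exactly one ordered pair in $D$. Hence the set of integers $D-D\subset(-m,m)$ is a complete residue system modulo $m$. Writing $\omega=\exp(2\pi i/m)$ and expanding the square, we also get
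\begin{equation}\label{eq:flat}
 \Bigl|\sum_{d\in D}\omega^{kd}\Bigr|=\sqrt q\qquad(k\not\equiv0\bmod m).
\end{equation}

\emph{Bose sets} \citep{bose}. For prime $v$, there is a set of $v$ residues modulo $v^2-1$ whose differences include every residue that is not a multiple of $v+1$.

\emph{Weil's bound} \citep[in the form of][Theorem~2, for the algebra $K\times K$]{katz}. If $\chi$ is a nontrivial character of $K^*$, and $\xi,\xi'\in K\setminus\F_q$ are not conjugate over $\F_q$, then
\begin{equation}\label{eq:weil}
 \Bigl|\sum_{s\in\F_q}\chi(s+\xi)\overline{\chi(s+\xi')}\Bigr|\le5\sqrt q .
\end{equation}

\emph{Primes in short intervals} \citep{bhp}. For large $x$ there is a prime between $x-x^{21/40}$ and $x$. Taking $x=\sqrt{T_0}-1$, we find for each large real $T_0$ a prime $v$ with
\begin{equation}\label{eq:bhp}
 T_0\bigl(1-O(T_0^{-19/80})\bigr)\le v^2-1<v^2+v+1\le T_0 .
\end{equation}

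\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:rule}}

\begin{proof}
Choose $x\in\{-1,1\}$ if some member of $\mathcal W$ votes unanimously for $x$, and use majority rule otherwise. This is well defined because members of $\mathcal W$ intersect. It is clearly neutral and has the required symmetries. Suppose $f(\phi)\ge0$, $\phi'\ge\phi$ and $\phi'\ne\phi$. No member of $\mathcal W$ is unanimous for $-1$ under $\phi$, so none is under $\phi'$. Either some member is unanimous for $1$ under $\phi'$, or both profiles are settled by majority. In both cases $f(\phi')=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stable}}

For $y\in\Z$, define the \emph{borrow} $\beta(y)$ to be the unique integer with $y-m\beta(y)\in D-D$. Since $\beta(y+m)=\beta(y)+1$, the difference $\beta(y+a)-\beta(y)$ depends on $y$ only modulo $m$. Let $\sigma(a)$ be the fraction of residues $y$ for which it is nonzero. Note that $\sigma(-a)=\sigma(a)$.

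\begin{lemma}\label{lem:third}
Along any sequence of Singer sets and nonzero integers $a$ with $a/m\to0$, we have $\sigma(a)\to1/3$.
\end{lemma}

\begin{proof}
We may assume $0<a<m$, and necessarily $q\to\infty$. For $y\not\equiv0$, let $b(y)$ be the unique element of $D$ such that $b(y)+y$ is congruent to an element of $D$. Then $\langle1,\theta^y\rangle=\theta^{-b(y)}\Pi$, where brackets denote the span over $\F_q$. Conversely, if $\langle1,\theta^{y'}\rangle=\langle1,\theta^y\rangle$, then $\theta^{b(y)+y'}\in\Pi$, and so $b(y')=b(y)$. Thus $b(y)$ and the plane $\langle1,\theta^y\rangle$ determine each other.

Put $\zeta=\theta^{-a}$. As $\zeta\notin\F_q$, the elements $1,\zeta,\zeta^2$ are a basis of $K$. For $s,t\in\F_q$ define $y=y(s,t)\in[0,m)$ by
\[
 \theta^{y}\in(s+t\zeta+\zeta^2)\,\F_q^* .
\]
This gives $q^2$ distinct residues, none of them $0$ or $-a$. We have
\[
 \langle1,\theta^y\rangle=\langle1,t\zeta+\zeta^2\rangle,
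 \qquad
 \langle1,\theta^{y+a}\rangle=\zeta^{-1}\langle\zeta,s+\zeta^2\rangle .
\]
So $b(y)=b_t$ depends only on $t$, and $b(y+a)=b'_s$ depends only on $s$. Each runs through $q$ distinct elements of $D$.

We claim that the $q^2$ points $(y(s,t),b_t,b'_s)/m$ become equidistributed in the unit cube. By Weyl's criterion, it suffices to show that
\[
 S=\sum_{s,t\in\F_q}\omega^{k_0y(s,t)+k_1b_t+k_2b'_s}=o(q^2)
\]
for each fixed nonzero $(k_0,k_1,k_2)\in\Z^3$. We may assume $|k_j|<m$ for all $j$. If $k_0=0$, the sum factors, and \eqref{eq:flat} gives $|S|\le q(\sqrt q+1)$. If $k_0\ne0$, then $\chi(\theta^y)=\omega^{k_0y}$ defines a nontrivial character of $K^*$ that is trivial on $\F_q^*$. The elements $\xi_t=t\zeta+\zeta^2$ are distinct and lie outside $\F_q$, and at most $3q$ ordered pairs of them are conjugate. By Cauchy--Schwarz in $s$ and \eqref{eq:weil},
\[
 |S|^2\le q\sum_{t,t'}\Bigl|\sum_s\chi(s+\xi_t)\overline{\chi(s+\xi_{t'})}\Bigr|
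 \le q\,(3q^2+5q^{5/2})=o(q^4).
\]
This proves the claim.

For $0<y<m$, the borrow $\beta(y)$ is $1$ if $y+b(y)\ge m$, and $0$ otherwise. Discard the $o(m)$ residues that are not of the form $y(s,t)$ or have $y+a\ge m$. For the others, $\beta(y)\ne\beta(y+a)$ holds precisely when exactly one of $y+b_t$ and $y+a+b'_s$ is at least $m$. Since $a/m\to0$, equidistribution shows that the fraction of such residues tends to
\[
 \int_0^12h(1-h)\,dh=\frac13.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
By Lemma~\ref{lem:third}, we can choose $\delta\le1/2$ so that $\sigma(a)\le\gamma$ whenever $1\le|a|\le2\delta m$. Write $W_s=m^sg^{r-1-s}$ and
\[
 F=\Bigl\{\sum_{s=0}^{r-1}x_sW_s:x_s\in D-D\Bigr\}=B-B .
\]
If two digit strings first differ in position $s$, their values differ modulo $m^{s+1}$, because $g$ is coprime to $m$. So $F$ is a complete residue system modulo $m^r$. Its elements have absolute value at most $m^r/(1-g/m)\le2m^r$.

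Choose $x\in F$ uniformly, so that its digits $x_s$ are independent and uniform modulo $m$. We add $W_0=g^{r-1}$ to $x$ one digit at a time. Starting from $a_0=1$, put
\[
 c_s=\beta(x_s+a_s),\qquad x'_s=x_s+a_s-mc_s\in D-D,\qquad a_{s+1}=gc_s .
\]
Since $gW_{s+1}=mW_s$, the corrections telescope, and
\[
 \sum_{s=0}^{r-1}x'_sW_s=x+g^{r-1}-m^rc_{r-1}.
\]
Hence $x+g^{r-1}\in F$ unless $c_{r-1}\ne0$.

If $|a_s|\le2g$, then $m|c_s|\le2(m-1)+2g<3m$, and so $|a_{s+1}|\le2g$. Thus $|a_s|\le2\delta m$ for all $s$. As $\beta(x_s)=0$, once some $c_s$ vanishes all later ones do. Finally, $a_s$ is determined by $x_0,\dots,x_{s-1}$. Given these digits, and provided $a_s\ne0$, the probability that $c_s\ne0$ is $\sigma(a_s)\le\gamma$. Therefore $c_{r-1}\ne0$ with probability at most $\gamma^r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stretch}}

Missing differences are supplied by the following lemma, a version of Lemma~2.3 of \citet{lll} that allows rounded progressions in place of intervals.

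\begin{lemma}\label{lem:patch}
Let $G$ be an abelian group and $E\in G$. Suppose that $\mu\colon\Z\to G$ satisfies $\mu(j+j')-\mu(j)-\mu(j')\in\{0,E\}$ for all $j,j'$. For any finite $Z\subseteq G$ and any interval $I$ of $L\ge1$ integers, there is a set $A'\subseteq G$ with
\[
 Z+\mu(I)\subseteq A'-A',\qquad |A'|\le3\sqrt{|Z|L}+3|Z|.
\]
\end{lemma}

\begin{proof}
We may assume that $Z$ is nonempty. Let $t=\lceil\sqrt{L/|Z|}\,\rceil$, and choose a set $I'$ of $\lceil L/t\rceil$ integers with $I\subseteq[0,t)+I'$. Take $A'$ to be the union of $Z+\mu([0,t))+\{0,E\}$ and $-\mu(I')$. Its size is at most $2|Z|t+\lceil L/t\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stretch}]
Let $F_1,F_2$ be the residue systems given by stability. A finite set and its translate have the same size, so the stability bound also holds for the opposite step. By the triangle inequality, for every $k\in\Z$,
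\begin{equation}\label{eq:shift}
 |F_1\setminus(F_1-k)|\le|k|\eps H_1,\qquad
 |F_2\setminus(F_2-kE)|\le|k|\eps H_2 .
\end{equation}
Write $P=n/H_1=H_2+\tau E$, where $0\le\tau\le1$, and define
\[
 \lambda(j)=jH_2+E\lfloor\tau j\rfloor,\qquad A=\lambda(B_1)+B_2 .
\]
Then $jP-E<\lambda(j)\le jP$ and $|A|\le|B_1||B_2|$.

Fix a residue class modulo $n$. Adding $n$ to an integer $y$ adds $H_1$ to $\lfloor y/P\rfloor$, so the class has a representative $y$ with $j=\lfloor y/P\rfloor\in F_1$. We have $0\le y-\lambda(j)<P+E\le3H_2$. Hence we can write
\[
 y=\lambda(j)+iH_2+x,\qquad x\in F_2,\quad|i|\le4 .
\]
Suppose that $j+i\in F_1$, and write $j+i=d-d'$ with $d,d'\in B_1$. Then
\[
 y-\lambda(d)+\lambda(d')=x+kE,\qquad
 k=\lfloor\tau j\rfloor-\lfloor\tau d\rfloor+\lfloor\tau d'\rfloor .
\]
Here $|k+\tau i|<2$, so $|k|\le5$. If also $x+kE\in F_2$, then $y\in A-A$.

By \eqref{eq:shift}, the sets
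\begin{align*}
 J&=\{j\in F_1:j+i\notin F_1\text{ for some }|i|\le4\},\\
 X&=\{x\in F_2:x+kE\notin F_2\text{ for some }|k|\le5\}
\end{align*}
have sizes $O(\eps H_1)$ and $O(\eps H_2)$. We have shown that every class missed by $A-A$ has a representative in
\[
 \lambda(J)+[0,3H_2)
 \qquad\text{or in}\qquad
 \bigl(X+\{iH_2:|i|\le4\}\bigr)+\lambda([-2H_1,2H_1]).
\]
Apply Lemma~\ref{lem:patch} to the first set with $\mu$ the identity, and to the second with $\mu=\lambda$. This adds $O(\sqrt{\eps H_1H_2}+\eps H_1+\eps H_2)$ elements to $A$, and the result is a difference basis modulo $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume that $n$ is large in terms of $c$. Choose $1/3<\gamma<1$ such that $c_1=\sqrt{\log(1/\gamma)/8}$ exceeds $c$. Put $\ell=\sqrt{\log n}$, take a prime $q$ with $e^{c_1\ell}\le q\le2e^{c_1\ell}$, and let $m=q^2+q+1$. Define $r$ by
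\[
 m^{2r-1}\le n<m^{2r+1},
\]
and set $r'=r-\lceil\sqrt r\,\rceil$ and $\eps=\gamma^{r'}$. Then $r=\ell/(4c_1)+O(1)$. In particular $\log m$ has the same order as $r$, and
\[
 \eps=\exp(-8c_1^2r')=q^{-2+o(1)} .
\]

\emph{The set $B_2$.} Let $g$ be a power of two with $m/(2r)<g\le m/r$. It is coprime to the odd number $m$. Put $H_2=m^r$ and $E=g^{r-1}$. Proposition~\ref{prop:stable} gives an $(H_2,E,\eps)$-stable set $B_2$ of size at most $(q+1)^r$. Moreover,
\begin{equation}\label{eq:range}
 1\le H_2/E\le m(2r)^r=\exp(O(r\log r)).
\end{equation}

\emph{The set $B_1$.} With $g=1$, Proposition~\ref{prop:stable} gives an $(m^{r'},1,\eps)$-stable set $B$ of size at most $(q+1)^{r'}$. Let $F$ be its residue system. We append one more digit to match the population size. Put $T_0=n/m^{r+r'}$. Then $T_0\ge m^{\sqrt r-1}$, so $\log T_0$ is at least of order $r^{3/2}$. By \eqref{eq:bhp} and \eqref{eq:range}, there is a prime $v\ge q$ such that $T=v^2+v+1$ satisfies
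\begin{equation}\label{eq:match}
 1\le T_0/T\le1+E/H_2 .
\end{equation}
Let $D'$ be a Singer set modulo $T$, and put $B_1=B+m^{r'}D'$ and $H_1=m^{r'}T$. The set $F+m^{r'}(D'-D')\subseteq B_1-B_1$ is a complete residue system modulo $H_1$. It lies in $[-2H_1,2H_1]$ and is a union of $T$ translates of $F$. Hence $B_1$ is $(H_1,1,\eps)$-stable.

\emph{Counting.} Since $n/(H_1H_2)=T_0/T$, inequality \eqref{eq:match} allows us to apply Proposition~\ref{prop:stretch}. We have
\[
 |B_1||B_2|\le(q+1)^{r+r'}(v+1)
 \le\sqrt{H_1H_2}\,(1+1/q)^{2r+1}\le\sqrt n\,\bigl(1+O(r/q)\bigr).
\]
By the choice of $r$, both $H_2=m^r$ and $H_1\le n/m^r$ are at most $\sqrt{mn}$. So $\Z_n$ has a difference basis of size at most
\[
 \sqrt n\,\bigl(1+O(r/q+\sqrt\eps+\eps q)\bigr)=\sqrt n\,\bigl(1+q^{-1+o(1)}\bigr).
\]
As $q\ge e^{c_1\ell}$ and $c_1>c$, the theorem follows from Lemma~\ref{lem:rule}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:power} and Corollary~\ref{cor:dense}}

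For an odd prime $p$ and $x\in\F_p$, define a set of $p^2$ labels by
\[
 Q_x=\{(u,\ u^2,\ z,\ zu+x,\ zu^2+2xu):u,z\in\F_p\}\subset\F_p^5 .
\]
The first two coordinates form the classical parabola of Erd\H os and Tur\'an. The other three turn a difference into a sum.

\begin{lemma}\label{lem:sum}
For every $y\in\F_p^5$ with $y_1\ne0$ there is an $R(y)\in\F_p$ such that $y\in Q_x-Q_{x'}$ whenever $x+x'=R(y)$.
\end{lemma}

\begin{proof}
Let $u\ne u'$ be the unique solution of $u-u'=y_1$ and $u^2-u'^2=y_2$. Consider the linear form
\[
 \Lambda(a)=a_5-(u+u')a_4+uu'a_3
\]
on $\F_p^5$, and set $R(y)=\Lambda(y)/(u-u')$. Given $x,x'$ with sum $R(y)$, solve
\[
 z-z'=y_3,\qquad zu-z'u'=y_4-x+x',
\]
which is possible as $u\ne u'$. Let $a\in Q_x$ and $a'\in Q_{x'}$ have parameters $(u,z)$ and $(u',z')$. Then $a-a'$ agrees with $y$ in the first four coordinates. Direct substitution gives $\Lambda(a)=x(u-u')$ and $\Lambda(a')=-x'(u-u')$. So $\Lambda(a-a')=\Lambda(y)$, and the fifth coordinates agree as well.
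\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Since $w(n)=O(\sqrt n)$, we may assume that $p$ is large. Put $N=n/p^5\ge p^6$. We construct a difference basis of $\F_p^5\times\Z_N$.

Apply \eqref{eq:bhp} with $T_0=N/p\ge p^5$. Let $T=v^2+v+1$ if $N$ is odd, and $T=v^2-1$ if $N$ is even. There is a difference basis $D\subset[0,T)$ modulo $T$ of size $\sqrt T+O(T^{1/4})$. In the first case we take a Singer set. In the second we take a Bose set, and supply the multiples of $v+1$ by Lemma~\ref{lem:patch}. Since $T$ and $N$ have the same parity,
\[
 h=\frac{N+T}2\qquad\text{and}\qquad\rho=\frac{N-pT}2
\]
are integers. They satisfy $2h\equiv T$ and $ph\equiv-\rho$ modulo $N$. Also $0\le\rho=O(Np^{-19/16})$ by \eqref{eq:bhp}. Define
\[
 A=\bigcup_{x=0}^{p-1}Q_x\times(xh+D).
\]
As $p^3\sqrt T\le\sqrt n$, we have $|A|\le p^3|D|\le\sqrt n\,(1+O(1/p))$.

Fix $y\in\F_p^5$ with $y_1\ne0$, and represent $R=R(y)$ in $[0,p)$. Consider the set
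\[
 Y=\{k\in\Z_N:(y,k-Rh)\in A-A\}.
\]
For $0\le x\le R$, Lemma~\ref{lem:sum} with $x'=R-x$ shows that $Y$ contains $xT+D-D$. For $R<x<p$, the choice $x'=R+p-x$ shows that $Y$ contains $xT+\rho+D-D$. Every integer in $[xT,(x+1)T)$ belongs to $xT+D-D$ or to $(x+1)T+D-D$. Therefore $Y$ contains
\[
 [0,RT)\quad\text{and}\quad[(R+1)T+\rho,\ (p-1)T+\rho),
\]
where either interval may be empty. The complement of $Y$ is thus covered by $[RT,(R+1)T+\rho)$ and $[(p-1)T,N)$. Both have length at most $L=T+2\rho=O(N/p)$.

For each of the $p^4$ labels $y$ with $y_1=0$, we cover all of $\Z_N$ by $p$ intervals of length $L$, which is possible because $pL\ge N$. Altogether, the complement of $A-A$ lies in $Z+(\{0\}\times[0,L))$ for a set $Z$ of size at most $3p^5$. By Lemma~\ref{lem:patch}, we can complete $A$ to a difference basis with
\[
 O\bigl(\sqrt{p^5L}+p^5\bigr)=O\bigl(\sqrt{n/p}\bigr)
\]
further elements, where we used $p^{11}\le n$. Now apply Lemma~\ref{lem:rule}.
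\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Take a prime $p$ with $x^{\alpha/5}/2\le p\le x^{\alpha/5}$, and let $n$ be the least multiple of $p^5$ that is at least $x$. Then $n\le x+x^\alpha$ and $p^{11}\le n$, so Theorem~\ref{thm:power} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:typical}}

\begin{proof}
We may assume that $n$ is large. Let $V=\Z_n$ and $t=\lceil\frac12\log_2n\rceil$, and define the blocks $C_i=\{i,\dots,i+t-1\}$. Blocks are \emph{consecutive} if their indices are. For $1\le\ell\le n$, let $\mathcal W_\ell$ consist of the sets $S$ such that
\begin{itemize}
 \item[(a)] there are $\ell$ consecutive blocks that all meet $S$, and
 \item[(b)] among any $\ell$ consecutive blocks, one is contained in $S$.
\end{itemize}
If $S\in\mathcal W_\ell$ and $S'\in\mathcal W_{\ell'}$ with $\ell\ge\ell'$, then one of the blocks in (a) for $S$ is contained in $S'$, so $S$ meets $S'$. We take the rule that Lemma~\ref{lem:rule} gives for $\bigcup_\ell\mathcal W_\ell$.

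Choose a profile uniformly from $\{-1,1\}^V$. Let $L_+$ be the largest number of consecutive blocks that each contain a vote for $1$, and define $L_-$ likewise for $-1$.

\emph{The size of $L_\pm$.} Put $\ell_1=t2^{t-2}$ and $\ell_2=8t2^t$. By the inequality of \citet{harris}, increasing events are positively correlated. So $\ell_1$ given consecutive blocks each contain a vote for $1$ with probability at least $(1-2^{-t})^{\ell_1}\ge e^{-t/2}$. There are $\lfloor n/(\ell_1+t)\rfloor$ such strings of blocks on disjoint sets of voters, a number of order $2^t/t$. Since $2>e^{1/2}$, the probability that $L_+<\ell_1$ is $O(1/t)$.

Next consider the event that voter $i-1$ votes $1$ and all of $C_i$ votes $-1$. For $t$ consecutive values of $i$ these events are disjoint. Their union has probability $t2^{-t-1}$ and depends on $2t$ voters. So $\ell_2$ given consecutive blocks each contain a vote for $1$ with probability at most $(1-t2^{-t-1})^{\ell_2/(2t)}\le e^{-2t}$. As $n\le4^t$, a union bound shows that $L_+\ge\ell_2$ has probability $O(1/t)$. The same bounds hold for $L_-$.

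\emph{Ties.} Suppose that $L_+=L_-=\ell$ with $\ell_1\le\ell<\ell_2$. Choose $i$ so that $C_{i+1},\dots,C_{i+\ell}$ each contain a vote for $1$. Then $C_i$ and $C_{i+\ell+1}$ are disjoint and vote entirely for $-1$. Change the vote of one of the $t-2$ interior members of $C_{i+\ell+1}$. Both its neighbors still vote $-1$, so $L_-$ is unchanged. Among the maximal strings of blocks containing a vote for $1$, the one starting at $C_{i+1}$ grows and becomes the unique longest. The new profile therefore determines $i$ and $\ell$, and with them the original profile. Hence these ties have probability at most $1/(t-2)$.

\emph{A small coalition.} With probability $1-O(1/t)$, then, $L_+$ and $L_-$ are distinct and lie between $\ell_1$ and $\ell_2$. Say $\ell=L_+>L_-$, so that the supporters of $1$ form a set in $\mathcal W_\ell$. Choose an inclusion-minimal set of these supporters that meets the $\ell$ blocks in (a). It has at most two members among any $t$ consecutive voters, as the middle one of three would be redundant. So it has $O(\ell/t)$ members. For the same reason, a minimal collection of blocks witnessing (b) has $O(n/\ell)$ blocks. Together these give a member of $\mathcal W_\ell$ that votes for $1$ and has size $O(\ell/t+tn/\ell)=O(\sqrt n)$.
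\end{proof}

\end{document}
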